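\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\dv}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A Lie algebra proof of the GV conjecture]
{A Lie algebra proof of the Gopakumar--Vafa conjecture for local toric
Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that the local Gopakumar--Vafa invariants of a toric
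Fano surface are integers and vanish at large genus in each class. The
required cancellation of poles is a condition preserved by commutators, and
this reduces the theorem to the trace of a diagonal operator.
\end{abstract}

\maketitle

\section{Introduction}

Write $K^g_\Sigma$ for the genus $g$ Gromov--Witten invariant of a
Calabi--Yau threefold in a curve class $\Sigma\neq0$. The Gopakumar--Vafa
invariants $N^g_\Sigma$ are the rational numbers determined by
\begin{equation}\label{eqn:GV}
 \sum_{\Sigma\neq0}\sum_{g\geq0}K^g_\Sigma\,t^{2g-2}e^{-\omega\cdot\Sigma}
 =\sum_{\Sigma\neq0}\sum_{n\geq1}\sum_{g\geq0}\frac{N^g_\Sigma}{n}
 \Bigl(2\sin\frac{nt}{2}\Bigr)^{2g-2}e^{-n\omega\cdot\Sigma}.
\end{equation}
Their interpretation as counts of BPS states \cite{GV} predicts the
following.

\begin{conj}[Gopakumar--Vafa]
The $N^g_\Sigma$ are integers, and for each $\Sigma$ only finitely many of
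them are nonzero.
\end{conj}

Our threefold is the total space of the canonical bundle $K_S$ of a
nonsingular projective toric Fano surface $S$. In this case
\[
 K^g_\Sigma(S)=\int_{[\overline M_g(S,\Sigma)]^{vir}}e(R^1\pi_*ev^*K_S),
\]
where $\pi$ is the universal curve and $ev$ the universal map. Put
$\widehat N^g_\Sigma(S)=(-1)^{g-1}N^g_\Sigma(S)$. We give a new proof of the
main theorem of Peng \cite{P}.

\medskip
\noindent{\bf Theorem \ref{thm:main}.}\quad
{\em For every nonzero $\Sigma\in H_2(S,\bZ)$,
\[
 P^{(S)}_\Sigma(x)=\sum_{g\geq0}\widehat N^g_\Sigma(S)\,x^g\in\bZ[x].
\]}

Like \cite{P}, we start from the formula for the Gromov--Witten invariants in
terms of Hopf link invariants, predicted in \cite{AMV,AKMV} and proved in
\cite{Z2,LLZ}. It shows that $P_\Sigma$ is a rational function of $q$, where
$x=q-2+q^{-1}$. It remains to prove that the coefficients are integers and
that there are no poles at roots of unity. Peng treats the first point by
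congruences for multinomial coefficients. The second is the harder one. In
the 2004 preprint of \cite{P} it is inferred from rationality in $q$, but the
function $1/(1+x)=q/(q^2-q+1)$ shows that more is needed. Konishi \cite{K1}
proved it by expanding the free energy as a sum over connected graphs and
analysing the poles of the graph amplitudes, and then extended both arguments
to all toric Calabi--Yau threefolds \cite{K2}. Other approaches use much
deeper tools. For compact threefolds the conjecture is proved in
\cite{IP,DIW} by symplectic methods and geometric measure theory. For
$S=\bP^2$ and $\bP^1\times\bP^1$, a refinement of its stable pair version is
proved in \cite{Zh} by a support theorem for perverse sheaves.

The proof below uses no congruences modulo primes and no sums over graphs.
Integrality comes from an infinite product expansion (Lemma
\ref{lemma:product}). For the poles, call a series $X$ \emph{admissible} if it
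has at most a double pole at $q=1$ and, for every $m$, the difference
$X-\frac1m\psi_mX$ is regular at $q=e^{2\pi i/m}$. Here $\psi_m$ raises all
variables to the $m$-th power. We must show that the free energy is
admissible. This condition is linear, and it also makes sense for series of
operators. Our main observation is that \emph{admissible series of operators
form a Lie algebra} (Lemma \ref{lemma:Lie}). The partition function is the
trace of a product of diagonal operators and exponentials of admissible
series. By the Baker--Campbell--Hausdorff formula, this product can be
conjugated to diagonal form without losing admissibility, and for a diagonal
operator the poles can be read off (Theorem \ref{thm:trace}).

Several ingredients are borrowed. The product expansion argument is standard;
see \cite{LiLZ,PT} for the product form of the conjecture. The operators are
those of Okounkov and Pandharipande \cite{OP}, and Konishi \cite{K1}, the
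closest earlier work, already applies their commutation relation to this
problem. Our rescaling of them combines the usual framing sign with a factor
familiar from the elliptic Hall algebra. The term ``admissible'' is adapted
from Kontsevich and Soibelman \cite[\S6]{KS}, and related Frobenius-type
conditions appear in \cite{SVW,GSWZ}. Mellit \cite{Me} proved, by a sum over
graphs, that traces preserve a similar notion of admissibility for kernels.
Removing off-diagonal terms order by order is the classical method of normal
forms. To our knowledge, Lemma \ref{lemma:Lie} and its use in place of graph
expansions are new.

Section 2 contains notation and the product lemma. Section 3 introduces the
operators, and Section 4 writes the partition function as a trace. The
theorem is proved in Section 5 and illustrated in Section 6. Besides textbook
facts, we quote three results: the commutation relation \eqref{eqn:OP}, the
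Schur function identity \eqref{eqn:W}, and Theorem \ref{thm:vertex}.

\section{Preliminaries}

\subsection{Partitions}
A box $\square=(i,j)$ of a partition $\lambda$ has content $c(\square)=j-i$.
We write $|\lambda|$ for the number of boxes and put
\begin{equation}\label{eqn:kappa}
 k_\lambda=2\sum_{\square\in\lambda}c(\square)
 =\sum_{i\geq1}\Bigl(\bigl(\lambda_i-i+\tfrac12\bigr)^2
   -\bigl(-i+\tfrac12\bigr)^2\Bigr).
\end{equation}

\subsection{Infinite series}
Throughout,
\[
 q=s^2,\qquad [n]=s^n-s^{-n},\qquad \zeta_m=e^{\pi i/m}\quad(m\geq1).
\]
For $n\neq0$ the zeros of $[n]$ are simple, and they are the points where
$q^n=1$. In particular $[n]$ vanishes at $s=\zeta_m$ exactly when $m\mid n$.

We use formal power series in $Q=(Q_1,\dots,Q_N)$, and later in one more
variable $u$. Let $\psi_m$ be the substitution
$(s,u,Q_i)\mapsto(s^m,u^m,Q_i^m)$. The map $s\mapsto s^m$ sends $\zeta_m$ to
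$\zeta_1=-1$ and is unramified there. Hence, for $f\in\bQ(s)$,
\begin{equation}\label{eqn:order}
 \operatorname{ord}_{\zeta_m}\psi_mf=\operatorname{ord}_{\zeta_1}f .
\end{equation}

Let $Z=1+\sum_{d\neq0}Z_dQ^d$ with $Z_d\in\bQ((q))$, where $d$ runs over
$\bZ_{\geq0}^N$. Define $F_d$ and, recursively, $G_d$ by
\begin{equation}\label{eqn:G}
 \log Z=\sum_{d\neq0}F_dQ^d,\qquad
 F_d(q)=\sum_{n\mid d}\frac1n\,G_{d/n}(q^n).
\end{equation}

\begin{lemma}\label{lemma:product}
If all $Z_d$ lie in $\bZ((q))$, then so do all $G_d$.
\end{lemma}

\begin{proof}
Write $G_d=\sum_kG_{d,k}\,q^k$. Then \eqref{eqn:G} says that
\[
 Z=\prod_{d\neq0}\prod_k(1-q^kQ^d)^{-G_{d,k}} .
\]
So $Z_d-G_d$ is the coefficient of $Q^d$ in the product of the factors whose
index has smaller total degree than $d$. By induction these factors have
integer exponents, so this coefficient lies in $\bZ((q))$.
\end{proof}

\section{Symmetric functions}

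\subsection{Operators}
Let $\Lambda$ be the ring of symmetric functions over $\bQ(s)$, with power
sums $p_n$ and orthonormal basis of Schur functions $S_\lambda$. We recall the
infinite wedge formalism; see \cite[\S2]{OP}, or \cite[\S2.1]{K1} for the
conventions used here. Identify $S_\lambda$ with
$e_{\lambda_1-1/2}\wedge e_{\lambda_2-3/2}\wedge\cdots$. For
$j,k\in\bZ+\half$, let $E_{j,k}$ be the operator that replaces the factor
$e_k$ by $e_j$, and gives zero if $e_k$ is absent. When $j=k<0$ we subtract
the identity from it. For $v=(a,b)\in\bZ^2\setminus\{0\}$ put
\[
 \cE_v=\sum_{k\in\bZ+\half}q^{b(k-a/2)}E_{k-a,k}+\frac{\delta_{a,0}}{[b]},
\]
where the last term is present only if $a=0$. For $n>0$, the operator
$\cE_{(-n,0)}$ is multiplication by $p_n$, and $\cE_{(n,0)}$ is its adjoint.
If $w=(a',b')$ and $\Delta=ab'-a'b$, then
\begin{equation}\label{eqn:OP}
 [\cE_v,\cE_w]=[\Delta]\,\cE_{v+w}\quad(v+w\neq0),\qquad
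 [\cE_v,\cE_{-v}]=a .
\end{equation}

We rescale these operators. Let $\dv v=\gcd(a,b)\geq0$, and set
\[
 U_v=(-1)^{ab}\,[\dv v]\,\cE_v\quad(v\neq0),\qquad U_0=1 .
\]
By \eqref{eqn:OP}, $[U_v,U_w]=\sigma_{v,w}U_{v+w}$ for all $v,w\in\bZ^2$,
where
\begin{equation}\label{eqn:sigma}
 \sigma_{v,w}=(-1)^\Delta\,\frac{[\dv v]\,[\dv w]\,[\Delta]}{[\dv{v+w}]}
 \quad(v+w\neq0),\qquad
 \sigma_{v,-v}=a\,[\dv v]^2 .
\end{equation}
The operator $U_{(a,b)}$ lowers degree by $a$, and it is diagonal if $a=0$.
Since
$q^{b(\lambda_i-i+1/2)}-q^{b(-i+1/2)}=[b]\sum_{j=1}^{\lambda_i}q^{b(j-i)}$,
\begin{equation}\label{eqn:eigen}
 U_{(0,b)}S_\lambda
 =\epsilon_b\Bigl(1+[b]^2\sum_{\square\in\lambda}q^{b\,c(\square)}\Bigr)
 S_\lambda ,
\end{equation}
where $\epsilon_b=1$ for $b\geq0$ and $\epsilon_b=-1$ for $b<0$.

The $U_v$ are linearly independent over $\bQ(s)$. Indeed, for large $n$ the
coefficient of $S_{(n-a)}$ in $U_{(a,b)}S_{(n)}$ is a fixed nonzero multiple
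of $q^{bn}$, plus a term independent of $n$ if $a=0\neq b$, and the sequences
$(q^{bn})_n$ are linearly independent.

\begin{lemma}\label{lemma:sigma}
Let $v,w\in\bZ^2$ and $m\geq1$.
\begin{enumerate}
 \item[(A)] If $m\mid v$ or $m\mid w$, then
 $\sigma_{v,w}\in[m]^2\,\bQ[s^{\pm1}]$. In particular every $\sigma_{v,w}$
 is a Laurent polynomial divisible by $[1]^2$.
 \item[(B)] $\sigma_{mv,mw}=(m+\tau_{v,w})\,\psi_m\sigma_{v,w}$, where
 $\tau_{v,w}$ is a Laurent polynomial, depending also on $m$, that vanishes
 to order at least two at $\zeta_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Delta=0$, both statements are clear from \eqref{eqn:sigma}, with
$\tau_{v,w}=0$. Assume $\Delta\neq0$.

(A). Both $\dv v$ and $\dv{v+w}$ divide $\Delta$, and any common divisor of
the two divides $\dv w$. So a zero of $[\dv v]$ or of $[\dv{v+w}]$ is a zero
of $[\Delta]$, and a zero of both is also a zero of $[\dv w]$. Hence
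$[\dv v][\dv{v+w}]$ divides $[\Delta][\dv w]$, that is, $[\dv v]^2$ divides
$\sigma_{v,w}$. By antisymmetry, so does $[\dv w]^2$.

(B). Put $z=(-s^m)^\Delta$. Then
\[
 \frac{\sigma_{mv,mw}}{\psi_m\sigma_{v,w}}
 =(-1)^{(m-1)\Delta}\,\frac{[m^2\Delta]}{[m\Delta]}
 =z^{m-1}+z^{m-3}+\dots+z^{1-m}.
\]
At $s=\zeta_m$ we have $z=1$, and there the last sum has value $m$ and
derivative $0$.
\end{proof}

\subsection{Chern--Simons invariants of the Hopf link}
Let $\rho=(-\half,-\frac32,\dots)$. The Hopf link invariant is
$\cW_{\lambda\mu}=S_\lambda(q^\rho)S_\mu(q^{\lambda+\rho})\in\bQ(s)$. We use
its well-known symmetric form \cite{Z1}, which serves as the definition in
\cite{K1}:
\begin{equation}\label{eqn:W}
 \cW_{\lambda\mu}=(-1)^{|\lambda|+|\mu|}\,q^{(k_\lambda+k_\mu)/2}
 \sum_\eta S_{\lambda/\eta}(q^{-\rho})\,S_{\mu/\eta}(q^{-\rho}).
\end{equation}
Here $q^{-\rho}=(s,s^3,s^5,\dots)$, so $p_n(q^{-\rho})=-1/[n]$. Put
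\begin{equation}\label{eqn:A}
 A_\pm=\sum_{n\geq1}\frac{u^np_n(q^{-\rho})}{n}\,\cE_{(\pm n,0)}
 =-\sum_{n\geq1}\frac{u^n}{n\,[n]^2}\,U_{(\pm n,0)} .
\end{equation}
By the Cauchy identity \cite[I.4, I.5]{M},
$e^{A_-}S_\eta=\sum_\lambda S_{\lambda/\eta}(uq^{-\rho})S_\lambda$, and
$e^{A_+}$ is the adjoint operator. Thus the matrix entries of
$e^{A_-}e^{A_+}$ in the Schur basis are
\begin{equation}\label{eqn:entry}
 \bigl(e^{A_-}e^{A_+}\bigr)_{\lambda\mu}
 =\sum_\eta u^{|\lambda|+|\mu|-2|\eta|}\,
 S_{\lambda/\eta}(q^{-\rho})\,S_{\mu/\eta}(q^{-\rho}).
\end{equation}

\section{Local Gopakumar--Vafa invariants}

\subsection{An explicit formula}
Let $C_1,\dots,C_N$ be the torus invariant curves of $S$ in cyclic order, and
let $\gamma_i=C_i^2$. Indices are taken modulo $N$. From now on
\begin{equation}\label{eqn:Z}
 Z=\sum_{\lambda^1,\dots,\lambda^N}\ \prod_{i=1}^N
 (-1)^{\gamma_i|\lambda^i|}\,q^{\gamma_ik_{\lambda^i}/2}\,
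 Q_i^{|\lambda^i|}\,\cW_{\lambda^i\lambda^{i+1}},
\end{equation}
and $F_d$, $G_d$ are given by \eqref{eqn:G}.

\begin{lemma}\label{lemma:apriori}
Each $G_d$ lies in $\bQ(q)\cap\bZ((q))$, and its poles in $\bC^*$ are roots
of unity.
\end{lemma}

\begin{proof}
We have $S_{\lambda/\eta}(q^{-\rho})
=s^{|\lambda|-|\eta|}S_{\lambda/\eta}(1,q,q^2,\dots)$. The last factor lies
in $\bZ[[q]]$ and is a polynomial over $\bQ$ in the power sums $1/(1-q^n)$.
Each $\lambda^i$ occurs twice as an index of $\cW$ in \eqref{eqn:Z}, so by
\eqref{eqn:W} only even powers of $s$ appear. Hence the $Z_d$ have the stated
properties. These pass to the $G_d$ by \eqref{eqn:G} and Lemma
\ref{lemma:product}.
\end{proof}

Write $d\mapsto\Sigma$ if $\sum_id_i[C_i]=\Sigma$. Since $S$ is projective,
each $\Sigma$ has only finitely many such $d\in\bZ^N_{\geq0}$. The geometric
input is the following formula, which is stated in this form in
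\cite[\S1]{K1}.

\begin{thm}[\cite{Z2,LLZ}]\label{thm:vertex}
For $\Sigma\neq0$ and $q=e^{it}$,
\[
 \sum_{g\geq0}K^g_\Sigma(S)\,t^{2g-2}=\sum_{d\mapsto\Sigma}F_d(q).
\]
\end{thm}

Put $G_\Sigma=\sum_{d\mapsto\Sigma}G_d$. As $[n]^2=-(2\sin\frac{nt}2)^2$,
comparing \eqref{eqn:GV} with \eqref{eqn:G} gives
\[
 \sum_{n\mid\Sigma}\frac1n\,\frac{P_{\Sigma/n}([n]^2)}{[n]^2}
 =\sum_{n\mid\Sigma}\frac1n\,G_{\Sigma/n}(q^n).
\]
By induction on the divisibility of $\Sigma$ we obtain, as series in $t$,
\begin{equation}\label{eqn:P}
 P_\Sigma([1]^2)=[1]^2\,G_\Sigma(q).
\end{equation}

\subsection{The partition function as a trace}
Put $f_i=\gamma_i+2$ and define diagonal operators
\[
 D_iS_\lambda=(-1)^{f_i|\lambda|}\,q^{f_ik_\lambda/2}\,Q_i^{|\lambda|}\,
 S_\lambda .
\]
We work in the algebra $\operatorname{End}(\Lambda)[[u,Q]]$. The coefficients
of $D_i$ have finite rank. So a product containing a factor $D_i$ has a trace
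in $\bQ(s)[[u,Q]]$, and this trace is invariant under conjugation. Let
\begin{equation}\label{eqn:trace}
 Z(u)=\Tr\bigl(D_1e^{A_-}e^{A_+}\cdots D_Ne^{A_-}e^{A_+}\bigr).
\end{equation}
By \eqref{eqn:entry}, the coefficient of each $Q^d$ in $Z(u)$ is a polynomial
in $u$. By \eqref{eqn:W} and \eqref{eqn:Z}, $Z(1)=Z$.

The operator $E_{k-a,k}$ changes $|\lambda|$ by $-a$ and, by
\eqref{eqn:kappa}, it changes $k_\lambda/2$ by $-a(k-a/2)$. Hence, with $Q_i$
inverted, $D_i\cE_{(a,b)}D_i^{-1}=(-1)^{f_ia}Q_i^{-a}\cE_{(a,b-f_ia)}$. The
factor $(-1)^{ab}$ in $U_v$ absorbs the sign, and the shift of $b$ does not
change $\gcd(a,b)$. Therefore
\begin{equation}\label{eqn:DU}
\begin{aligned}
 D_i\,U_{(a,b)}&=Q_i^{-a}\,U_{(a,b-f_ia)}\,D_i&&(a<0),\\
 U_{(a,b)}\,D_i&=D_i\,Q_i^{a}\,U_{(a,b+f_ia)}&&(a>0).
\end{aligned}
\end{equation}
In both lines the power of $Q_i$ is positive.

\section{The integrality of local Gopakumar--Vafa invariants}

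\subsection{Admissible series}
Let $\fg$ be the Lie algebra of power series in $u,Q$ without constant term
whose coefficients are finite $\bQ(s)$-linear combinations of the $U_v$. We
write its elements as $X=\sum_vx_vU_v$ with $x_v\in\bQ(s)[[u,Q]]$, and regard
scalar series as multiples of $U_0$. Extend $\psi_m$ to $\fg$ by
\[
 \psi_mX=\sum_v(\psi_mx_v)\,U_{mv}.
\]
We say that $X$ is regular, or has at most a double pole, at a point if this
holds for every coefficient of every $x_v$.

\begin{definition}
An element $X\in\fg$ is \emph{admissible} if
\begin{enumerate}
 \item[(a)] $X$ has at most a double pole at $\zeta_1$;
 \item[(b)] $X-\frac1m\psi_mX$ is regular at $\zeta_m$ for every $m\geq2$.
\end{enumerate}
\end{definition}

Admissible elements form a $\bQ$-vector space, closed under formally
convergent sums. We note three immediate facts; the last two use
\eqref{eqn:order}.
\begin{enumerate}
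 \item[(i)] $A_\pm$ is admissible, because $A_\pm-\frac1m\psi_mA_\pm$
 consists of the terms of \eqref{eqn:A} with $m\nmid n$.
 \item[(ii)] An element that is regular at $\zeta_m$ for all $m\geq1$ is
 admissible.
 \item[(iii)] If $X$ is admissible and $m\geq1$, then $x_v$ has at most a
 double pole at $\zeta_m$, and is regular there unless $m\mid v$.
\end{enumerate}

\begin{lemma}\label{lemma:Lie}
If $X$ and $Y$ are admissible, then so are $[X,Y]$ and $\log(e^Xe^Y)$.
\end{lemma}

\begin{proof}
We have $[X,Y]=\sum_{v,w}x_vy_w\sigma_{v,w}U_{v+w}$. Since $[1]^2$ divides
$\sigma_{v,w}$, each product $x_vy_w\sigma_{v,w}$ has at most a double pole
at $\zeta_1$. This proves (a).

For (b), write $X=\frac1m\psi_mX+X'$ and $Y=\frac1m\psi_mY+Y'$, with $X'$ and
$Y'$ regular at $\zeta_m$. By Lemma \ref{lemma:sigma}(B),
\begin{align*}
 [X,Y]-\frac1m\psi_m[X,Y]
 ={}&[X',Y']+\frac1m[\psi_mX,Y']+\frac1m[X',\psi_mY]\\
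 &+\frac1{m^2}\sum_{v,w}\tau_{v,w}\,
   \psi_m(x_vy_w\sigma_{v,w})\,U_{mv+mw}.
\end{align*}
All four terms are regular at $\zeta_m$. For the first, the $\sigma_{v,w}$
are Laurent polynomials. In the second and third, $\psi_mX$ and $\psi_mY$
have at most double poles and involve only operators $U_v$ with $m\mid v$, so
Lemma \ref{lemma:sigma}(A) cancels the poles. In the fourth,
$\psi_m(x_vy_w\sigma_{v,w})$ has at most a double pole and $\tau_{v,w}$ has a
double zero.

Finally, by the Baker--Campbell--Hausdorff formula, $\log(e^Xe^Y)$ is a
formally convergent $\bQ$-linear combination of $X$, $Y$ and their iterated
commutators.
\end{proof}

\subsection{Trace theorem}

\begin{thm}\label{thm:trace}
Let $X_1,\dots,X_N\in\fg$ be admissible, and let
\[
 T=\Tr\bigl(D_1e^{X_1}\cdots D_Ne^{X_N}\bigr).
\]
Then the scalar series $\log T$ is admissible.
\end{thm}

Write $O(r)$ for a series all of whose terms have total degree at least $r$
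in $u,Q$. Split $X\in\fg$ as $X^-+X^0+X^+$ according to the sign of $a$ in
$U_{(a,b)}$. Since $\psi_m$ respects this splitting, the three parts of an
admissible element are admissible. We first show how to remove the
off-diagonal parts.

\begin{lemma}\label{lemma:diag}
Let $X_1,\dots,X_N$ be admissible, with $X_i^\pm=O(r)$ for some $r\geq1$.
Then there are admissible $\widetilde X_1,\dots,\widetilde X_N$ with
$\widetilde X_i^\pm=O(r+1)$ that give the same trace $T$.
\end{lemma}

\begin{proof}
By \eqref{eqn:DU},
\[
 D_iX_i^-=L_iD_i,\qquad X_{i-1}^+D_i=D_iM_i,
\]
where $L_i$ and $M_i$ are obtained from $X_i^-$ and $X_{i-1}^+$ by the
substitution
\[
 U_{(a,b)}\longmapsto Q_i^{|a|}\,U_{(a,\,b+f_i|a|)} .
\]
This substitution commutes with every $\psi_m$, creates no poles, and raises
the degree when $a\neq0$. So $L_i$ and $M_i$ are admissible and are $O(r+1)$.

Put $B_i=L_i-X_{i-1}^+$ and $B_i'=X_i^--M_i$, so that $B_iD_i=D_iB_i'$.
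Define $\widetilde X_i$ by
\[
 e^{\widetilde X_i}=e^{-B_i'}\,e^{X_i}\,e^{B_{i+1}}.
\]
It is admissible by Lemma \ref{lemma:Lie}. Since
$D_ie^{\widetilde X_i}=e^{-B_i}D_ie^{X_i}e^{B_{i+1}}$, the product over $i$
changes only by conjugation with $e^{B_1}$, and $T$ is unchanged. Finally,
$B_{i+1}$ and $B_i'$ are $O(r)$ and $X_i=O(1)$, so all commutators in the
Baker--Campbell--Hausdorff formula are $O(r+1)$. Hence
\[
 \widetilde X_i=X_i-B_i'+B_{i+1}+O(r+1)=X_i^0+O(r+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Conditions (a) and (b) in degrees below $r$ involve only terms of degree
below $r$. So it suffices to show, for each $r$, that $\log T$ is the sum of
an admissible series and $O(r)$.

The hypothesis of Lemma \ref{lemma:diag} always holds with $r=1$. Applying
the lemma repeatedly, we may assume $X_i^\pm=O(r)$. Dropping the $X_i^\pm$
changes $\log T$ by $O(r)$, so we may assume $X_i=X_i^0$. All the operators
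are now diagonal. Write $\sum_iX_i=\sum_by_bU_{(0,b)}$. By
\eqref{eqn:eigen}, $T=e^{y}\,T'$, where $y=\sum_b\epsilon_by_b$ and
\[
 T'=\sum_\lambda(D_1\cdots D_N)_{\lambda\lambda}\,
 \exp\Bigl(\sum_b\epsilon_b\,[b]^2y_b
 \sum_{\square\in\lambda}q^{b\,c(\square)}\Bigr).
\]
The scalar series $y$ is admissible, because $\sum_iX_i$ is admissible and
$\epsilon_{mb}=\epsilon_b$. By (iii), $[b]^2y_b$ is regular at $\zeta_m$ for
all $m\geq1$. The entries of the $D_i$ are monomials up to sign, so $T'$ is
regular at every $\zeta_m$. As $T'$ has constant term $1$, the same holds for
$\log T'$. By (ii), $\log T=y+\log T'$ is admissible.
\end{proof}

\subsection{Main results}

\begin{prop}\label{prop:Laurent}
For every $d\neq0$ we have $[1]^2G_d\in\bZ[q,q^{-1}]$.
\end{prop}

\begin{proof}
By (i) and Lemma \ref{lemma:Lie}, $\log(e^{A_-}e^{A_+})$ is admissible. By
\eqref{eqn:trace} and Theorem \ref{thm:trace}, so is $\log Z(u)$. Its
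coefficient of each $Q^d$ is a polynomial in $u$, and setting $u=1$ commutes
with $\psi_m$. Hence $\log Z$ is admissible. In view of \eqref{eqn:G}, this
says that
\begin{align*}
 &\sum_{n\mid d}\frac1n\,G_{d/n}(q^n)
  &&\text{has at most a double pole at }q=1,\\
 &\sum_{n\mid d,\ m\nmid n}\frac1n\,G_{d/n}(q^n)
  &&\text{is regular at }q=e^{2\pi i/m}\text{ for }m\geq2 .
\end{align*}

We argue by induction on the total degree of $d$. For $n>1$, the function
$G_{d/n}(q^n)$ is then a Laurent polynomial divided by $[n]^2$. So in each
line the terms with $n>1$ have the stated property, and therefore so does the
remaining term $G_d$. Thus $[1]^2G_d$ is regular at $q=e^{2\pi i/m}$ for all
$m\geq1$. It lies in $\bQ(q)$, so by Galois conjugation it is regular at all
roots of unity. By Lemma \ref{lemma:apriori} it has no pole in $\bC^*$ and
lies in $\bZ((q))$. Hence it lies in $\bZ[q,q^{-1}]$.
\end{proof}

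\begin{thm}\label{thm:main}
Let $S$ be a nonsingular projective toric Fano surface. For every nonzero
$\Sigma\in H_2(S,\bZ)$,
\[
 P^{(S)}_\Sigma(x)=\sum_{g\geq0}\widehat N^g_\Sigma(S)\,x^g\in\bZ[x].
\]
\end{thm}

\begin{proof}
By \eqref{eqn:P} and Proposition \ref{prop:Laurent}, $P_\Sigma([1]^2)$ is a
Laurent polynomial in $q=e^{it}$ with integer coefficients. It is even in
$t$, hence invariant under $q\mapsto q^{-1}$. So it is a polynomial with
integer coefficients in $q+q^{-1}=[1]^2+2$. The substitution
$x=[1]^2=-t^2+\cdots$ is injective on $\bQ[[x]]$, and the theorem follows.
\end{proof}

\begin{remark}
The proof of Proposition \ref{prop:Laurent} applies to arbitrary integers
$\gamma_1,\dots,\gamma_N$, whether or not they come from a surface. So it
also proves the main theorem of \cite{K1} and its corollary.
\end{remark}

\section{An example}

Let $S=\bP^2$, so that $N=3$ and all $\gamma_i=1$. Put $x=[1]^2$; then
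$[2]^2=x(x+4)$. From \eqref{eqn:Z},
\[
 F_{(1,0,0)}=-\frac1x,\qquad F_{(1,1,0)}=\frac1x,\qquad
 F_{(2,0,0)}=\frac{q^2+q^{-2}}{[1]^2[2]^2}-\frac1{2x^2}
 =\frac{2x+7}{2x(x+4)} .
\]
The last function has a pole at $x=-4$, that is, at $q=-1$. Condition (b) for
$m=2$ says that subtracting the double cover term removes this pole, and
indeed
\[
 G_{(2,0,0)}=F_{(2,0,0)}-\tfrac12\psi_2F_{(1,0,0)}
 =\frac{2x+7}{2x(x+4)}+\frac1{2x(x+4)}=\frac1x .
\]
Summing over cyclic permutations gives $P_H=-3$ and $P_{2H}=6$, where $H$ is
the class of a line. These are the known values $N^0_H=3$ and $N^0_{2H}=-6$.

\begin{thebibliography}{AKMV}

\bibitem[AKMV]{AKMV} M. Aganagic, A. Klemm, M. Mari\~no and C. Vafa,
\emph{The topological vertex}, Comm. Math. Phys. 254 (2005), 425--478.

\bibitem[AMV]{AMV} M. Aganagic, M. Mari\~no and C. Vafa,
\emph{All loop topological string amplitudes from Chern--Simons theory},
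Comm. Math. Phys. 247 (2004), 467--512.

\bibitem[DIW]{DIW} A. Doan, E.-N. Ionel and T. Walpuski,
\emph{The Gopakumar--Vafa finiteness conjecture}, arXiv:2103.08221.

\bibitem[GSWZ]{GSWZ} S. Garoufalidis, P. Scholze, C. Wheeler and D. Zagier,
\emph{The Habiro ring of a number field}, arXiv:2412.04241.

\bibitem[GV]{GV} R. Gopakumar and C. Vafa,
\emph{M-theory and topological strings II}, arXiv:hep-th/9812127.

\bibitem[IP]{IP} E.-N. Ionel and T. H. Parker,
\emph{The Gopakumar--Vafa formula for symplectic manifolds},
Ann. of Math. 187 (2018), 1--64.

\bibitem[K1]{K1} Y. Konishi,
\emph{Pole structure of topological string free energy},
Publ. Res. Inst. Math. Sci. 42 (2006), 173--219.

\bibitem[K2]{K2} Y. Konishi,
\emph{Integrality of Gopakumar--Vafa invariants of toric Calabi--Yau
threefolds}, Publ. Res. Inst. Math. Sci. 42 (2006), 605--648.

\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman,
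\emph{Cohomological Hall algebra, exponential Hodge structures and motivic
Donaldson--Thomas invariants}, arXiv:1006.2706.

\bibitem[LiLZ]{LiLZ} J. Li, K. Liu and J. Zhou,
\emph{Topological string partition functions as equivariant indices},
Asian J. Math. 10 (2006), 81--114.

\bibitem[LLZ]{LLZ} C.-C. M. Liu, K. Liu and J. Zhou,
\emph{A formula of two-partition Hodge integrals},
J. Amer. Math. Soc. 20 (2007), 149--184.

\bibitem[M]{M} I. G. Macdonald,
\emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem[Me]{Me} A. Mellit,
\emph{Integrality of HLV kernels}, arXiv:1605.01299.

\bibitem[OP]{OP} A. Okounkov and R. Pandharipande,
\emph{Gromov--Witten theory, Hurwitz theory, and completed cycles},
Ann. of Math. 163 (2006), 517--560.

\bibitem[PT]{PT} R. Pandharipande and R. P. Thomas,
\emph{Curve counting via stable pairs in the derived category},
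Invent. Math. 178 (2009), 407--447.

\bibitem[P]{P} P. Peng,
\emph{A simple proof of Gopakumar--Vafa conjecture for local toric
Calabi--Yau manifolds}, arXiv:math/0410540.

\bibitem[SVW]{SVW} A. Schwarz, V. Vologodsky and J. Walcher,
\emph{Integrality of framing and geometric origin of 2-functions},
arXiv:1702.07135.

\bibitem[Zh]{Zh} L. Zhao,
\emph{Gopakumar--Vafa invariants and Macdonald formula II},
arXiv:2609.17244 (also listed as \emph{The GV/PT correspondence for local
del Pezzo surfaces}).

\bibitem[Z1]{Z1} J. Zhou,
\emph{A conjecture on Hodge integrals}, arXiv:math/0310282.

\bibitem[Z2]{Z2} J. Zhou,
\emph{Localizations on moduli spaces and free field realizations of Feynman
rules}, arXiv:math/0310283.

\end{thebibliography}

\end{document}
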